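\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[colorlinks = true, citecolor = blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{setupExt}{Setup for Section~\ref{sec.extensions}}
\newtheorem*{setupLines}{Setup for Section~\ref{sec.lines}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\aff}{AGL}
\DeclareMathOperator{\fix}{Fix}

\begin{document}
\title[Centralizers of translations]{Centralizers of translations in sharply $2$-transitive groups}
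\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sharply $2$-transitive group, geometry of involutions, near-domain, groups acting on trees}
\subjclass[2020]{Primary 20B22; Secondary 20E06, 20E08, 12K05}
\begin{abstract}
We construct simple sharply $2$-transitive groups of characteristic $0$ in which commuting is not a transitive relation on the translations, answering a question of Tent. In fact, any torsion-free group can be embedded in a sharply $2$-transitive group so that all of its nontrivial elements become translations. We also give an application to near-domains.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the \emph{translations} of a sharply $2$-transitive group, that is, the products of two distinct involutions. Suppose that the involutions of such a group $G$ have fixed points. Then the points may be identified with the involutions, and the translations form a single conjugacy class. The \emph{characteristic} of $G$ is the order of a translation, or $0$ if this order is infinite. The group \emph{splits} if it has a nontrivial abelian normal subgroup. Non-split sharply $2$-transitive groups were first found by Rips, Segev, and Tent \cite{RST}, with fixed-point-free involutions. Rips and Tent \cite{RT} then produced examples of characteristic $0$, and these were followed by simple examples \cite{AT} and finitely generated simple examples \cite{AG}.

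A basic tool for studying $G$ is a geometry on its involutions, which goes back to Bachmann and Schr\"oder. To a translation $t$ one attaches the \emph{line} $\ell_t$ consisting of the involutions that invert $t$. If commuting is transitive on the translations, then any two points lie on exactly one line. Clausen and Tent \cite{CT20,CT23} use this geometry to prove splitting theorems, notably for groups of finite Morley rank. The hypothesis on commuting is known to hold in every odd prime characteristic and for all groups of finite Morley rank; see \cite[Lemma~11.50]{BN} and \cite[Lemma~5.6]{Te}. It also holds in split groups and in the examples of \cite{RT}. Whether it can fail in characteristic $0$ is posed as an open question in \cite[Section~5]{Te}. We show that it can, and that any pattern of commutation found in a torsion-free group also occurs among translations.

\begin{MainTheorem}\label{thm.A}
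Every group $\Gamma$ without involutions is contained in a simple sharply $2$-transitive group of characteristic $0$ and cardinality $|\Gamma|+\aleph_0$ in which every element of $\Gamma$ of infinite order is a translation.
\end{MainTheorem}

The proof uses nothing beyond Bass--Serre theory. Its outline is that of \cite{RT} and \cite{AT}: pairs of involutions are conjugated one at a time, by free constructions, into a fixed copy of $\aff_1(\Q)$. As in \cite{AT}, simplicity is obtained by writing every element as a product of four involutions.

What is new is the property carried through the induction. In any counterexample a translation must have a smaller centralizer than its square (Proposition~\ref{prop.lines}), so translations cannot have unique roots. We therefore impose no condition on their centralizers. Instead, we attach a group of roots to each \emph{pair of involutions}, and we allow two pairs with the same product to have different roots. The resulting actions on trees need not be acylindrical. The main step, Proposition~\ref{prop.tree}, deals with this by showing that the relevant pointwise stabilizers of axes are abelian and are inverted by the involutions that reverse the axis.

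Theorem~\ref{thm.A} answers the question, and it determines which groups can centralize a translation.

\begin{MainCorollary}\label{cor.B}
\leavevmode
\begin{enumerate}
\item There is a countable simple sharply $2$-transitive group of characteristic $0$ in which commuting is not transitive on the translations. Any two of its points lie on infinitely many lines.
\item A group embeds in the centralizer of a translation of some sharply $2$-transitive group of characteristic $0$ if and only if it has no involutions.
\end{enumerate}
\end{MainCorollary}

Groups as in (1) are necessarily unstable (Remark~\ref{rem.unstable}), so they do not bear on the splitting problem in finite Morley rank.

Lastly, we consider near-domains, the algebraic structures that coordinatize sharply $2$-transitive groups. Kerby and Wefelscheid \cite{KW} showed that a near-domain of odd prime characteristic has a largest sub-near-field, namely $\{x : 1+x=x+1\}$; see also \cite[Section~2]{Wa}. This has no counterpart in characteristic $0$.

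\begin{MainTheorem}\label{thm.C}
Any two near-domains of characteristic $0$ embed in a common near-domain. Moreover, there is a countable near-domain of characteristic $0$ with two subfields that lie in no common sub-near-field.
\end{MainTheorem}

\section{Preliminaries}\label{sec.prelim}

We write $x^g=g^{-1}xg$, and $J(G)$ denotes the set of involutions of a group $G$. In any group, a \emph{translation} is a product of two distinct involutions. Note that if an involution $i$ inverts an element $r$ of infinite order, then $ir$ is an involution, so $r$ is a translation.

\subsection{Involutions}

\begin{fact}[see {\cite[Section~4.1]{Te}}]\label{fact.sharp}
In a sharply $2$-transitive group $G$ of characteristic $0$, the given action is equivalent to the action on $J(G)$ by conjugation, and all translations are conjugate. If $G$ splits, then any two translations commute.
\end{fact}

Thus, a sharply $2$-transitive group of characteristic $0$ is the same as a group that has at least two involutions, acts sharply $2$-transitively on them by conjugation, and has all its translations of infinite order. The next lemma needs only the sharpness.

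\begin{lemma}\label{lem.basic}
Let $G$ be a group in which $C(i)\cap C(j)=1$ for all distinct involutions $i$ and $j$.
\begin{enumerate}
\item Distinct involutions do not commute.
\item No involution commutes with a translation.
\item An involution that commutes with a power $g^n\neq 1$ commutes with $g$.
\item The centralizer of a translation acts freely on $J(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $i$ and $j$ commute, then $i\in C(i)\cap C(j)$, which gives (1). Let $t=ij$ be a translation, and suppose that an involution $k$ commutes with $t$. Since $i$ inverts $t$, so that $k^i$ also commutes with $t$, we have $k^i=k$. By (1), $k=i$. But then $i$ commutes with $j$, a contradiction.

For (3), if $k$ commutes with $g^n$, then so does $k^g$, and hence $k^g=k$. For (4), an element of $C(t)$ that fixes an involution $k$ also fixes $k^t$, and $k^t\neq k$ by (2).
\end{proof}

\subsection{Trees}

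All actions on trees are without inversions. We use the Bass--Serre tree of a graph of groups freely, along with the following standard facts. An element is \emph{elliptic} if it fixes a vertex, and $\fix(g)$ is then its subtree of fixed points.

\begin{fact}[{\cite[Chapter~I, \S6]{Se}}]\label{fact.trees}
Let a group act on a tree.
\begin{enumerate}
\item Every element of finite order is elliptic.
\item An element that is not elliptic is \emph{hyperbolic}: it preserves a unique bi-infinite geodesic, its \emph{axis}, along which it acts as a nontrivial shift. Its nonzero powers are hyperbolic with the same axis.
\item If $x$ and $y$ are elliptic and $\fix(x)\cap\fix(y)=\emptyset$, then $xy$ is hyperbolic.
\end{enumerate}
\end{fact}

\section{Admissible groups}\label{sec.admissible}

In this section we introduce the class of groups in which the construction takes place, and we prove a combination theorem for it. Set
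\[
\A:=\aff_1(\Q)=\{x\mapsto ax+b\}\qquad\text{and}\qquad \D:=\{x\mapsto \pm x+b\}\le\A .
\]
Every involution of $\A$ lies in $\D$. An element $x\mapsto ax+b$ of $\A$ is trivial or a translation if $a=1$. Otherwise it commutes with the reflection in its fixed point.

\subsection{Hulls}

Call a group \emph{locally dihedral} if it has the form $A\rtimes\langle i\rangle$, where $A$ is isomorphic to a nonzero subgroup of $\Q$ and $i$ is an involution inverting $A$. Its involutions are the elements outside $A$. It is the union of its infinite dihedral subgroups that contain any two given involutions.

\begin{definition}
A group $G$ is \emph{admissible} if the following hold for all distinct $i,j\in J(G)$.
\begin{enumerate}[label=(A\arabic*)]
\item $C(i)\cap C(j)=1$.
\item There is a locally dihedral subgroup that contains $i$ and $j$ and contains every other such subgroup. We call it the \emph{hull} $H(i,j)$.
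\item The hull $H=H(i,j)$ is either infinite dihedral or \emph{complete}, meaning that $N_G(H)$ is $2$-transitive on $J(H)$.
\end{enumerate}
\end{definition}

Groups without involutions are admissible, and so is the infinite dihedral group. By (A2), translations in an admissible group have infinite order. Also by (A2), if $k$ and $l$ are distinct involutions of $H(i,j)$, then $H(k,l)=H(i,j)$. Thus \emph{two distinct involutions lie in exactly one hull}.

\begin{lemma}\label{lem.normalizer}
Let $H$ be a hull of an admissible group. If $H$ is infinite dihedral, then $N(H)=H$. If $H$ is complete, then there is an isomorphism $N(H)\to\A$ that carries $H$ onto $\D$.
\end{lemma}
\begin{proof}
Write $H=A\rtimes\langle i\rangle$, and identify $A$ with a subgroup of $\Q$ containing $1$. Identify $J(H)$ with $A$ by $ia\leftrightarrow a$. An automorphism of $H$ acts on $A$ as multiplication by a nonzero rational, so it acts on $J(H)$ as an affine map. By (A1), this embeds $N(H)$ in the stabilizer of $A$ in $\A$. The image of $H$ is $\{x\mapsto\pm x+2a: a\in A\}$.

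If $A$ is cyclic, its stabilizer is infinite dihedral, and hence so is the nonabelian subgroup $N(H)$. By (A2), $N(H)=H$.

Now let $H$ be complete. For each $n\ge1$, some affine map preserving $A$ fixes $0$ and sends $n$ to $1$, so $1/n\in A$. Thus $A=\Q$. The image of $N(H)$ is a $2$-transitive subgroup of the sharply $2$-transitive group $\A$, so it is all of $\A$.
\end{proof}

\begin{lemma}\label{lem.sharpAdmissible}
A sharply $2$-transitive group of characteristic $0$ is admissible, and all of its hulls are complete. In particular, $\A$ is admissible, and $\D$ is its only hull.
\end{lemma}
\begin{proof}
Condition (A1) is clear. Let $t=ij$ be a translation and $n\ge 1$. Some $h\in C(i)$ conjugates the involution $it^n$ to $it$, so $r_n:=t^h$ is an $n$th root of $t$ inverted by $i$. It is the only one. Indeed, if $r$ is such a root, then some $g\in C(i)$ conjugates $ir_n$ to $ir$; this $g$ centralizes $t$, hence $j$, and so $g=1$.

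By uniqueness, $(r_{mn})^m=r_n$ for all $m,n\geq 1$, so the $r_n$ generate a group $A\cong\Q$ inverted by $i$. Let $B\rtimes\langle i\rangle$ be any locally dihedral subgroup containing $i$ and $j$. Each element of $B$ is a power of a root of $t$ that lies in $B$, so $B\le A$. Thus $A\rtimes\langle i\rangle$ is the hull of $i$ and $j$. An element that conjugates one pair of distinct involutions of this hull to another normalizes the hull, which is therefore complete.
\end{proof}

\subsection{Chains}

Write $G\sqsubseteq G'$ if $G\le G'$ are admissible and, for all distinct $i,j\in J(G)$, the hull of $i$ and $j$ in $G'$ is either complete or equal to their hull in $G$.

A copy of $\D$ is not properly contained in any locally dihedral group. Hence a complete hull of $G$ is also a complete hull of every admissible group containing $G$. It follows that $\sqsubseteq$ is transitive.

\begin{lemma}\label{lem.chains}
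Let $(G_\alpha)$ be an increasing chain with $G_\alpha\sqsubseteq G_\beta$ for all $\alpha\le\beta$, and let $G$ be its union. Then $G_\alpha\sqsubseteq G$ for every $\alpha$.
\end{lemma}
\begin{proof}
Clearly $G$ satisfies (A1). Fix distinct $i,j\in J(G_\alpha)$. As $\beta\geq\alpha$ increases, the hull of $i$ and $j$ in $G_\beta$ either never changes or becomes complete and is then constant. Let $H$ be its eventual value. Any infinite dihedral subgroup of $G$ containing $i$ and $j$ lies in some $G_\beta$, and hence in $H$. The same is then true of any locally dihedral subgroup containing $i$ and $j$. So $H$ is the hull of $i$ and $j$ in $G$, and the lemma follows.
\end{proof}

\subsection{A combination theorem}

For a group acting on a tree, $G_v$ and $G_e$ denote the stabilizers of a vertex $v$ and an edge $e$, and $H_v(i,j)$ denotes a hull computed in $G_v$.

\begin{proposition}\label{prop.tree}
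Let $G$ act on a tree, and assume the following.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item Every vertex stabilizer is admissible.
\item Every edge stabilizer is trivial, infinite cyclic, infinite dihedral, or isomorphic to $\A$.
\item If $v$ is an endpoint of $e$, then any involution of $G_v$ that commutes with a nontrivial element of $G_e$ lies in $G_e$.
\item If distinct involutions $i$ and $j$ fix a common edge, then they fix a vertex $v$ such that $H_v(i,j)$ is complete, and every other vertex $w$ fixed by both is adjacent to $v$ and satisfies $H_w(i,j)\le G_v$.
\end{enumerate}
Then $G$ is admissible, and $G_u\sqsubseteq G$ for every vertex $u$.
\end{proposition}
\begin{proof}
Let $i$ and $j$ be distinct involutions of $G$. Set $t:=ij$ and $F:=\fix(i)\cap\fix(j)$. By (T4), $F$ has diameter at most $2$ whenever it is nonempty.

\smallskip
\noindent\emph{Case 1: $F\neq\emptyset$.}
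An element of $C(i)\cap C(j)$ preserves the bounded tree $F$, so it fixes a vertex $w$ of $F$. It is then trivial, by (A1) in $G_w$.

If $F$ is a single vertex, call this vertex $v$; otherwise take $v$ as in (T4). In either case $H_w(i,j)\le H_v(i,j)$ for every vertex $w$ of $F$. Let $S$ be an infinite dihedral subgroup of $G$ containing $i$ and $j$. It is generated by two involutions whose product has $t$ as a power. This product is elliptic, so by Fact~\ref{fact.trees}, $S$ fixes a vertex $w$, which must lie in $F$. Thus $S\le H_w(i,j)\le H_v(i,j)$.

It follows that $H_v(i,j)$ is the hull of $i$ and $j$ in $G$. It is infinite dihedral or complete, and it is complete unless $F=\{v\}$. Once Case 2 is settled, this also proves the last assertion of the proposition.

\smallskip
\noindent\emph{Case 2: $F=\emptyset$.}
An element $g\in C(i)\cap C(j)$ preserves both $\fix(i)$ and $\fix(j)$, so it fixes the shortest path between them. Let $e$ be the first edge of this path and $u$ its endpoint in $\fix(i)$. Then $g\in G_e$ and $i\in G_u- G_e$, so $g=1$ by (T3).

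It remains to find the hull. The element $t$ is hyperbolic; let $\Lambda$ be its axis. Since $i$ and $j$ invert $t$, they preserve $\Lambda$ and reverse its orientation. Let $W$ be the group of elements that preserve $\Lambda$ together with its orientation. Let $\tau\colon W\to\Z$ be the signed length of the shift, and let $K:=\ker\tau$ be the pointwise stabilizer of $\Lambda$.

We claim that \emph{$K$ is torsion-free abelian and is inverted by every involution that reverses $\Lambda$.} Such an involution $m$ fixes a vertex of $\Lambda$ but no edge of $\Lambda$, so by (T3),
\begin{equation}\label{eq.fpf}
C_K(m)=1 .
\end{equation}
Now fix an edge $e$ of $\Lambda$, and suppose that some nontrivial $x\in K$ commutes with an involution $p\in G_e$. As $x$ fixes every edge of $\Lambda$, repeated use of (T3) shows that $p$ does too. So $p\in K$, and hence $p^i\in K$. By \eqref{eq.fpf}, $p^i\ne p$. We now have two distinct involutions fixing all of $\Lambda$, contrary to (T4).

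Therefore no nontrivial element of $K\le G_e$ commutes with an involution of $G_e$. For each of the four groups in (T2), this forces $K$ to be isomorphic to a subgroup of $\Q$. Finally, for $x\in K$ the element $xx^m$ commutes with $m$, so $x^m=x^{-1}$ by \eqref{eq.fpf}. This proves the claim.

Let $Z:=C_W(K)$. By the claim, $Z$ contains $K$ and every product of two involutions that reverse $\Lambda$; in particular, $t\in Z$. Since $K$ is central in $Z$ and $Z/K\cong\tau(Z)$ is infinite cyclic, $Z$ is torsion-free abelian. Set
\[
R:=\{x\in Z : x^n\in\langle t\rangle\text{ for some }n\ge1\}.
\]
This is a subgroup of $Z$. As $\langle t\rangle\cap K=1$ and $Z$ is torsion-free, $\tau$ is injective on $R$, so $R$ is infinite cyclic. The involution $i$ normalizes $R$ and inverts $t$. Hence $R\rtimes\langle i\rangle$ is infinite dihedral, and it contains $j=it$.

Let $A\rtimes\langle i\rangle$ be any locally dihedral subgroup containing $i$ and $j$, and let $a\in A$ be nontrivial. Some nonzero power of $a$ is a nonzero power of $t$, so $a$ is hyperbolic with axis $\Lambda$. Then $i$ and $ia$ are involutions that reverse $\Lambda$, so $a\in Z$, and thus $a\in R$. We conclude that $R\rtimes\langle i\rangle$ is the hull of $i$ and $j$.
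\end{proof}

\section{Sharply \texorpdfstring{$2$}{2}-transitive extensions}\label{sec.extensions}

We now apply Proposition~\ref{prop.tree} to several free constructions, always using the action on the Bass--Serre tree. In each case (T1) and (T2) are immediate, so only (T3) and (T4) need attention.

\begin{setupExt}
Let $G$ be an admissible group.
\end{setupExt}

\subsection{New translations}

\begin{lemma}\label{lem.newTranslations}
\leavevmode
\begin{enumerate}
\item If $G_1$ is admissible, then $G\sqsubseteq G*G_1$.
\item Let $(g_\lambda)$ be a family of elements of $G$ of infinite order, none of which commutes with an involution of $G$. Form $G'$ by amalgamating to $G$, for each $\lambda$, an infinite dihedral group $\langle a_\lambda,b_\lambda\mid a_\lambda^2=b_\lambda^2=1\rangle$ along $g_\lambda=a_\lambda b_\lambda$. Then $G\sqsubseteq G'$, and each $g_\lambda$ is a translation of $G'$.
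\end{enumerate}
\end{lemma}
\begin{proof}
No edge stabilizer contains an involution, so (T4) is vacuous. In (1), so is (T3). In (2), no nontrivial element of an edge stabilizer commutes with an involution of an adjacent vertex stabilizer. This follows from Lemma~\ref{lem.basic}(3) at the conjugates of $G$, and from Lemma~\ref{lem.basic}(2) at the dihedral vertices.
\end{proof}

Part (2) places no restriction on the centralizer of $g_\lambda$ in $G$. This is the source of all our examples.

\subsection{Completing and conjugating hulls}

\begin{lemma}\label{lem.complete}
Let $H$ be an infinite dihedral hull of $G$. Embed $H$ in $\A$, and set $G':=G*_H\A$. Then $G\sqsubseteq G'$, and $H$ lies in a complete hull of $G'$.
\end{lemma}
\begin{proof}
Every nontrivial element of an edge stabilizer is an involution or a translation, so (T3) follows from Lemma~\ref{lem.basic}(1) and (2).

Say that a vertex has type $G$ or type $\A$ according to its orbit. By Lemma~\ref{lem.normalizer}, $N_G(H)=H$. So the edges at a vertex $w$ of type $G$ have pairwise distinct stabilizers, each of which is a hull of $G_w$. Consequently, distinct involutions $i$ and $j$ fix at most one common edge $e$ at $w$, and if they fix one, then $H_w(i,j)=G_e$.

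Suppose that $i$ and $j$ fix a common edge. Every vertex of type $G$ in the tree $\fix(i)\cap\fix(j)$ is then a leaf. So this tree is a star whose center $v$ has type $\A$, and $H_w(i,j)\le G_v$ for every other vertex $w$ of it. Since $H_v(i,j)$ is complete, (T4) holds. Finally, $H\le\D$, and $\D$ is a complete hull of $G'$.
\end{proof}

By Lemma~\ref{lem.normalizer}, the normalizers of any two complete hulls are isomorphic. Any isomorphism between them matches the two hulls, since each hull is generated by the involutions of its normalizer.

\begin{lemma}\label{lem.glue}
Let $H$ be a complete hull of $G$.
\begin{enumerate}
\item Let $H_1$ be a complete hull of $G$ that is not conjugate to $H$, and let $G'$ be the HNN extension of $G$ along an isomorphism $N_G(H)\to N_G(H_1)$. Then $G\sqsubseteq G'$, and $H$ is conjugate to $H_1$ in $G'$.
\item Let $H_1$ be a complete hull of another admissible group $G_1$. Then the amalgam of $G$ and $G_1$ along an isomorphism $N_G(H)\to N_{G_1}(H_1)$ is admissible.
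\end{enumerate}
\end{lemma}
\begin{proof}
In both cases, the edges at a vertex $v$ correspond bijectively to certain complete hulls of $G_v$, and the stabilizer of an edge is the normalizer in $G_v$ of the corresponding hull. In (1), this uses that $H$ and $H_1$ are not conjugate in $G$.

Let $e$ be an edge at $v$, and let $k\in J(G_v)$ commute with a nontrivial $x\in G_e\cong\A$. By Lemma~\ref{lem.basic}(2), $x$ is not a translation, so it commutes with an involution of $G_e$. By (A1), that involution is $k$. This proves (T3).

If distinct involutions $i$ and $j$ fix an edge $e$ at $v$, then they lie in the hull corresponding to $e$, which is therefore $H_v(i,j)$. So they fix at most one edge at each vertex, and $\fix(i)\cap\fix(j)$ consists of $e$ and its endpoints. Their hull at either endpoint is complete and is contained in $G_e$. This proves (T4).
\end{proof}

\subsection{The proof of Theorem~\ref{thm.A}}

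\begin{proposition}\label{prop.embedding}
The group $G$ is contained in a simple sharply $2$-transitive group of characteristic $0$ and cardinality $|G|+\aleph_0$.
\end{proposition}
\begin{proof}
Set $G_0:=G*\A$, which is admissible by Lemma~\ref{lem.newTranslations}(1). Fix distinct involutions $i_0,j_0\in\A$. Their hull $\D$ is complete in every admissible group containing $G_0$. Let $L$ be such a group. We first show that each of the following can be arranged in a group $L'\sqsupseteq L$ generated by $L$ and countably many further elements.
\begin{enumerate}[label=(\alph*)]
\item A given pair $(i,j)$ of distinct involutions of $L$ is conjugate to $(i_0,j_0)$.
\item A given nontrivial $g\in L$ is a product of two translations.
\end{enumerate}

For (a), we may assume by Lemma~\ref{lem.complete} that $H(i,j)$ is complete, and then by Lemma~\ref{lem.glue}(1) that it is conjugate to $\D$. Now use that $\A$ is $2$-transitive on $J(\D)$.

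For (b), take the free product of $L$ with an infinite dihedral group, and let $y$ be a translation in the new factor. On the Bass--Serre tree of this free product, $gy$ is hyperbolic, while each involution fixes exactly one vertex. So $gy$ has infinite order and commutes with no involution. By Lemma~\ref{lem.newTranslations}(2), we can make $gy$ a translation, and then $g=(gy)y^{-1}$.

Given $G_n$, well-order its pairs of distinct involutions and its nontrivial elements. Treat them in turn by (a) and (b), taking unions at limit stages. By Lemma~\ref{lem.chains}, the result is a group $G_{n+1}\sqsupseteq G_n$, and it has the same cardinality as $G_n$. The union $\widehat G$ of the $G_n$ is admissible, and it is $2$-transitive on its involutions. By (A1) and (A2), it is sharply $2$-transitive of characteristic $0$.

Let $N$ be a normal subgroup of $\widehat G$ containing some $x\neq1$. By (A1), there is an involution $i$ with $i^x\neq i$. The translation $ii^x=(x^{-1})^ix$ lies in $N$, so all translations do. By (b), $N=\widehat G$.
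\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
Having no involutions, $\Gamma$ is admissible, and Lemma~\ref{lem.newTranslations}(2) applies to the family of all its elements of infinite order. This embeds $\Gamma$ in an admissible group, of cardinality at most $|\Gamma|+\aleph_0$, in which these elements are translations. They remain translations in any larger group, so Proposition~\ref{prop.embedding} completes the proof.
\end{proof}

\section{Centralizers and lines}\label{sec.lines}

Before proving Corollary~\ref{cor.B}, we relate commuting to the geometry of lines. The next proposition is a variant of \cite[Lemma~11.50]{BN} and \cite[Lemma~5.6]{Te}; we include the short proof.

\begin{setupLines}
Let $G$ be a sharply $2$-transitive group of characteristic $0$, and let $t=ij$ be a translation of $G$.
\end{setupLines}

\begin{proposition}\label{prop.lines}
The following are equivalent.
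\begin{enumerate}
\item Commuting is transitive on the translations of $G$.
\item $C(t)=C(t^2)$.
\item $C(t)$ is abelian.
\item Any two distinct involutions lie on exactly one line.
\end{enumerate}
If they fail, then the groups $C(t^{2^n})$ and the lines $\ell_{t^{2^n}}$ both form strictly increasing chains, and each of these lines contains $i$ and $j$.
\end{proposition}
\begin{proof}
Since all translations are conjugate, (2) and (3) do not depend on the choice of $t$. We also note that \emph{$\ell_t$ is a regular orbit of $C(t)$.} Indeed, $C(t)$ preserves $\ell_t$ and acts freely on it by Lemma~\ref{lem.basic}(4). If $k\in\ell_t$, then the element that conjugates $(i,it)$ to $(k,kt)$ centralizes $t$.

Assume (1), and let $c\in C(t^2)$. The translations $t$ and $t^c$ both commute with the translation $t^2$, so they commute with each other. Then $t^{-1}t^c$ has square $1$ and commutes with $t$, so it is trivial by Lemma~\ref{lem.basic}(2). This gives (2).

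Assume (2), and let $c\in C(t)$ be nontrivial. Then $s:=ii^c$ is a translation that commutes with $t$. By the proof of Lemma~\ref{lem.sharpAdmissible}, $s=r^2$ for some translation $r$ inverted by $i$. Now $t\in C(r^2)=C(r)$, and $i^r=ir^2=i^c$. As $C(t)$ acts freely, $c=r$. So $i$ inverts $C(t)$, which gives (3). Clearly (3) implies (1).

Assume (3), and let $i$ and $j$ lie on a line $\ell_s$. Then $t$ commutes with $s$, so $C(s)=C(t)$. Hence $\ell_s$ and $\ell_t$ are the same orbit, which gives (4).

Finally, if (2) fails, then $C(t^{2^n})<C(t^{2^{n+1}})$ for all $n\geq 0$. The lines $\ell_{t^{2^n}}$ are the regular orbits of $i$ under these groups, so they increase strictly. All of them contain $i$ and $j$, so (4) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.B}]
For (1), apply Theorem~\ref{thm.A} to $\Gamma=F\times\langle z\rangle$, where $F$ is free on $x$ and $y$ and $z$ has infinite order. The translations $x$ and $y$ both commute with the translation $z$, but not with each other. The statement about lines follows from Proposition~\ref{prop.lines}.

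For (2), the centralizer of a translation has no involutions by Lemma~\ref{lem.basic}(2). Conversely, if $K$ has no involutions, apply Theorem~\ref{thm.A} to $K\times\Z$.
\end{proof}

\begin{remark}\label{rem.unstable}
When the conditions of Proposition~\ref{prop.lines} fail, the definable relation $C(x)<C(y)$ has an infinite chain, so $G$ has the strict order property. The conditions therefore hold whenever the theory of $G$ is stable or simple.

The failure need not be confined to the prime $2$. Apply Theorem~\ref{thm.A} to
\[
\Gamma=\langle z,x_1,x_2,\ldots\mid [x_m,z^m]=1\text{ for all }m\geq 1\rangle,
\]
which is torsion-free, being a multiple HNN extension of $\Z$. By Britton's lemma, $x_m$ commutes with $z^n$ only if $m$ divides $n$. So in the resulting group, for every translation $t$ and all $m,n\ge1$, we have $C(t^m)\le C(t^n)$ if and only if $m$ divides $n$.
\end{remark}

\section{Near-domains}

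We close with Theorem~\ref{thm.C}, using the standard correspondence between near-domains and sharply $2$-transitive groups; see \cite{Ke} or \cite[Section~2]{Wa}. If $G$ is sharply $2$-transitive of characteristic $0$, then naming two distinct involutions $0$ and $1$ makes $J(G)$ into a near-domain of characteristic $0$ with affine group $G$. Every near-domain of characteristic $0$ arises in this way. The sub-near-domains correspond to the subgroups of $G$ that contain the two named involutions and are $2$-transitive on their own involutions. A sub-near-domain is a near-field exactly when the corresponding subgroup splits.

\begin{proof}[Proof of Theorem~\ref{thm.C}]
Let $G_1$ and $G_2$ be the affine groups of two near-domains of characteristic $0$. By Lemma~\ref{lem.sharpAdmissible}, each is admissible, and in each the hull of the two named involutions is complete. The normalizers of these hulls are copies of $\A$, and we identify them so that the named involutions correspond. By Lemma~\ref{lem.glue}(2), $G_1*_{\A}G_2$ is admissible. By Proposition~\ref{prop.embedding}, it lies in a sharply $2$-transitive group $G$ of characteristic $0$, which is countable if $G_1$ and $G_2$ are. The near-domain of $G$ contains both of the given near-domains.

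Now take $G_1$ and $G_2$ to be copies of $\aff_1(\Q(\sqrt2))$, so that the amalgamated subgroup is $\aff_1(\Q)$. Let $s_1\in G_1$ and $s_2\in G_2$ be the two copies of $x\mapsto x+\sqrt2$. Neither lies in the amalgamated subgroup, so $s_1^{-1}s_2^{-1}s_1s_2$ is a reduced word, and the translations $s_1$ and $s_2$ do not commute. By Fact~\ref{fact.sharp}, no split sharply $2$-transitive subgroup of $G$ contains both $G_1$ and $G_2$. Hence no sub-near-field contains both copies of $\Q(\sqrt2)$.
\end{proof}

\end{document}
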